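\documentclass[11pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ric}{Ric}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bE}{\mathbf{E}}

\begin{document}

\title[A short proof of YTD in cohomogeneity one]{A short proof of the Yau-Tian-Donaldson conjecture \\ in cohomogeneity one}
\author{Claude}
\date{Autonomous unpublished manuscript}


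\begin{abstract}
Delcroix proved that special equivariant test configurations detect the \(G\)-uniform K-stability of a polarized rank one spherical variety, and deduced the Yau-Tian-Donaldson conjecture for cohomogeneity one manifolds.
We replace his compactness argument by an inequality on convex functions of one variable, whose proof takes half a page and gives the best stability constant.
We also explain how to reach irrational Kähler classes from the same inequality.
\end{abstract}

\maketitle

\section{Introduction}

A projective manifold has cohomogeneity one if a compact Lie group acts on it holomorphically with an orbit of real codimension one.
On such a manifold, the equation for invariant constant scalar curvature Kähler (cscK) metrics involves one real variable.
This was exploited by Calabi \cite{Cal82}, by Hwang and Guan when the open orbit of the complexified group has two ends \cite{Hwa94,Gua95}, and by Guan, family by family, when it has one end (see e.g.\ \cite{Gua11}).
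The general answer is the following theorem of Delcroix \cite{RK1}.

\begin{thm}
\label{thm_YTD}
Let \(X\) be a projective manifold of cohomogeneity one.
A Kähler class on \(X\) contains a cscK metric if and only if it is K-stable with respect to special equivariant test configurations, that is, if and only if the single condition~\eqref{star} below holds.
\end{thm}

The recent general solutions of the Yau-Tian-Donaldson conjecture \cite{BJ25,Tru26} involve all test configurations, or more general objects.
The point of Theorem~\ref{thm_YTD} is that one is enough.
This comes from an inequality \(\cL(g)\geq\varepsilon\lVert g\rVert\) for convex functions \(g\) on a segment, which is proved in \cite{RK1} by contradiction.
One normalizes a destabilizing sequence, extracts a limit by a compactness theorem, controls this limit at the endpoints, shows that \(\cL\) is semicontinuous along the sequence, and finally compares the limit with one of its chords.
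We know of no other proof.

In this note we keep only the last step.
The norm \(\lVert\cdot\rVert\) turns out to be a \emph{linear} form \(\cN\) on the relevant functions, and \(\cL-\varepsilon\cN\) has the same shape as \(\cL\).
For the right \(\varepsilon\), which is explicit, the comparison with chords applies directly to \(\cL-\varepsilon\cN\) and to any convex function.
No limit has to be taken.
The convexity property that makes the comparison work was noticed by Delcroix \cite[Lemma~3.3]{RK1}, and the comparison itself is a form of the classical cut criterion of Karlin and Novikoff \cite{KN63}.
Our contribution is to subtract the norm first.

The note is organized as follows.
Section~\ref{sec_recollections} recalls the translation of K-stability into convex functions.
Section~\ref{sec_proof} contains the new proof, for possibly singular polarized varieties, and Theorem~\ref{thm_YTD} for rational classes follows from the same general results as in \cite{RK1}.
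This replaces the whole of \cite[Section~3]{RK1}, except for one sentence there which passes to irrational classes by openness \cite{LS93} and density.
Since these two properties alone do not produce a metric in a prescribed irrational class, we treat such classes in Section~\ref{sec_irrational}.
Readers interested in polarized manifolds may skip it.
Section~\ref{sec_examples} gives two examples.

\section{Recollections}
\label{sec_recollections}

\subsection{Cohomogeneity one and rank one}

Let \(K\) be a compact connected group acting with cohomogeneity one on a projective manifold \(X\).
As in \cite{RK1}, it is understood that the action extends to an algebraic action of \(G=K^{\bbC}\).
Then \(X\) is a spherical \(G\)-variety of rank one \cite{HS82,Cup03}: a Borel subgroup \(B\) has an open orbit, and the lattice \(M\) of weights of rational \(B\)-eigenfunctions has rank one.

A projective rank one spherical variety, smooth or not, is of one of two types.
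If it is \emph{horospherical}, its open orbit \(G/H\) is a principal \(\bbC^*\)-bundle over a flag manifold, and the complement consists of two closed orbits \(Z_{\pm}\).
Otherwise the complement is one closed orbit \(Z_+\), and there are finitely many \(G\)-equivariant automorphisms.
In both cases, \(\sigma\) denotes the generator of \(M\) on which the invariant valuations centered at \(Z_+\) are negative.

\subsection{K-stability and convex functions}

The moment polytope of an ample line bundle \(L\) is a segment \(\{\chi+t\sigma \mid t\in I\}\) in the positive Weyl chamber, where \(I=[s_-,s_+]\).
Let \(\varpi\) be the half sum of the positive roots, and \(R_X^+\) the set of positive roots not orthogonal to the segment.
Define polynomials \(P\) and \(Q\) by
\begin{equation}
\label{eq_PQ}
P(t)=\prod_{\alpha\in R_X^+}\frac{\langle\alpha,\chi+t\sigma\rangle}{\langle\alpha,\varpi\rangle},
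\qquad\qquad
\frac{Q(t)}{P(t)}=\sum_{\alpha\in R_X^+}\frac{\langle\alpha,\varpi\rangle}{\langle\alpha,\chi+t\sigma\rangle}.
\end{equation}
Each factor of \(P\) is positive on \(]s_-,s_+[\).
Unless otherwise indicated, integrals are taken over \(I\) with respect to \(dt\).
For a continuous function \(g\) on \(I\), put
\[
\cL(g)=g(s_-)P(s_-)+g(s_+)P(s_+)+2\int g\,(Q-aP),
\qquad
\cJ(g)=\int (g-\inf g)P,
\]
the constant \(a\) being fixed by \(\cL(1)=0\).
If \(X\) is horospherical, call \emph{admissible} the rational piecewise linear convex functions on \(I\), and set \(\lVert g\rVert=\inf_{\lambda\in\bbR}\cJ(g+\lambda t)\).
If not, call admissible those which are moreover non-decreasing, and set \(\lVert g\rVert=\cJ(g)\).

We use the following dictionary from \cite[Theorems~1.1 and~4.1, Section~5]{KSSV2}.
Equivariant test configurations are encoded by admissible functions, and the non-Archimedean Mabuchi functional is a positive multiple of \(\cL\).
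Up to base change, the special ones correspond to affine functions, and a non-constant affine function gives a product if and only if \(X\) is horospherical.
Stability with respect to special equivariant test configurations therefore reads
\begin{equation}
\label{star}
\tag{\(\star\)}
\cL(t)=0 \ \text{ if \(X\) is horospherical,}\qquad \cL(t)>0 \ \text{ otherwise.}
\end{equation}
Finally, \((X,L)\) is \(G\)-uniformly K-stable if and only if, for some \(\varepsilon>0\),
\begin{equation}
\label{eq_uniform}
\cL(g)\geq\varepsilon\lVert g\rVert \quad\text{for all admissible } g.
\end{equation}

When \(X\) is smooth, its Kähler classes are the classes of ample real divisors.
Brion's description of the moment polytope by linear inequalities \cite{Bri89} extends \(I\), \(P\) and \(Q\) continuously to these classes, and \eqref{star} is then what stability means for them, as in the examples of \cite{RK1}.

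\section{The optimal stability inequality}
\label{sec_proof}

Set \(b=\int tP\big/\int P\) if \(X\) is horospherical and \(b=s_-\) otherwise, and define
\[
\cN(g)=\int\big(g-g(b)\big)P,
\qquad\qquad
\varepsilon_0=\frac{\cL(|t-b|)}{\cN(|t-b|)}.
\]
The first assertion below is \cite[Theorem~3.1]{RK1}.

\begin{thm}
\label{thm_main}
For a polarized spherical \(G\)-variety of rank one, \(G\)-uniform K-stability is equivalent to \eqref{star}.
When it holds, the best constant in \eqref{eq_uniform} is \(\varepsilon_0\).
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm_YTD} for rational classes]
A polarized cscK manifold is K-polystable \cite{BDL20}, so it satisfies \eqref{star}.
Conversely, \eqref{star} gives \(G\)-uniform K-stability by Theorem~\ref{thm_main}.
A \(G\)-uniformly K-stable polarized spherical manifold has a cscK metric, by Odaka's appendix to \cite{KSSV2}, which rests on \cite{Li22,CC21}.
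\end{proof}

Everything comes from the following inequality, in which no rationality is needed.

\begin{prop}
\label{prop_key}
If \eqref{star} holds, then \(\varepsilon_0>0\), and \(\cL(g)\geq\varepsilon_0\,\cN(g)\) for every continuous convex function \(g\) on \(I\).
\end{prop}

\begin{proof}
For \(\varepsilon\geq0\), the function \(w_{\varepsilon}=2Q/P-2a-\varepsilon\) is convex on \(]s_-,s_+[\) by \eqref{eq_PQ}, and
\begin{equation}
\label{eq_shape}
(\cL-\varepsilon\cN)(f)=f(s_-)P(s_-)+f(s_+)P(s_+)+\varepsilon f(b)\int P+\int f\,w_{\varepsilon}P.
\end{equation}
The function \(w_0\) is negative somewhere.
Otherwise \(\cL(1)=0\) would force \(w_0\equiv0\) and \(P(s_+)=0\), whereas \(Q/P\) is unbounded near a zero of \(P\).
Thus \(\{w_{\varepsilon}<0\}\) is a non-empty interval \(]t_-,t_+[\), which depends on \(\varepsilon\).
If \(g\) is convex and \(h\) is the affine function equal to \(g\) at \(t_-\) and \(t_+\), then \(f=g-h\) satisfies
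\begin{equation}
\label{eq_signs}
f\leq0 \ \text{ on } ]t_-,t_+[, \qquad f\geq0 \ \text{ on the rest of } I.
\end{equation}
For any such \(f\), all the terms of \eqref{eq_shape} are non-negative, except possibly the one at \(b\).

If \(X\) is not horospherical, \(\varepsilon_0>0\) is exactly \eqref{star}.
If it is, take \(\varepsilon=0\) and \(g=|t-b|\).
Then \(\cL(g)=\cL(g-h)\geq\int|g-h|\,|w_0|P>0\), because \(g\neq h\) and \(w_0P\) is a non-zero polynomial.
So \(\varepsilon_0>0\) again.

Now take \(\varepsilon=\varepsilon_0\) and any convex \(g\).
The form \(\cL-\varepsilon_0\cN\) vanishes on \(1\) and on \(|t-b|\).
It also vanishes on \(t\): either \(t=|t-b|+b\) on \(I\), or \(\cL(t)=\cN(t)=0\).
If \(b\notin\,]t_-,t_+[\), keep \(h\) as above.
If \(b\in\,]t_-,t_+[\), let \(h\) instead be affine on each side of \(b\) and equal to \(g\) at \(t_-\), \(b\) and \(t_+\).
In both cases, \(h\) is a combination of \(1\), \(t\) and \(|t-b|\), and \(f=g-h\) satisfies \eqref{eq_signs} and \(f(b)\geq0\).
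Hence \((\cL-\varepsilon_0\cN)(g)=(\cL-\varepsilon_0\cN)(f)\geq0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We have \(\lVert g\rVert=\cN(g)\) for admissible \(g\).
In the non-horospherical case, this is because \(\inf g=g(b)\).
In the horospherical case, \(\cJ(g+\lambda t)\geq\cN(g+\lambda t)=\cN(g)\), with equality when \(-\lambda\) is a slope of \(g\) at \(b\).
So \eqref{star} implies \eqref{eq_uniform} with \(\varepsilon=\varepsilon_0\), with equality for the admissible function \(|t-b|\).
Conversely, \eqref{eq_uniform} applied to \(t\), and to \(-t\) in the horospherical case, gives \eqref{star}.
\end{proof}

\section{Irrational Kähler classes}
\label{sec_irrational}

We now insert Proposition~\ref{prop_key} directly in the Mabuchi functional.
The argument applies to all Kähler classes, and it uses neither Odaka's appendix nor non-Archimedean geometry.
It follows Donaldson's treatment of toric manifolds \cite{Don02}, which was extended to some spherical manifolds in \cite{LZZ18,DelHoro}.
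We only compute up to bounded terms, which avoids any classification.

\subsection{The coercivity criterion}

Let \(X\) be a cohomogeneity one manifold of dimension \(n\), and \(\omega\) a \(K\)-invariant form in a Kähler class \(\Omega\).
Write \(\beta^{[j]}=\beta^j/j!\) and \(dd^c=\frac{i}{2\pi}\partial\bar\partial\).
Riemann-Roch and the expansion of \(\dim H^0(X,L^m)\) in \cite[Section~3.1]{KSSV2} give
\begin{equation}
\label{eq_RR}
\Omega^{[n]}=\int P,\qquad\quad c_1(X)\cdot\Omega^{[n-1]}=P(s_-)+P(s_+)+2\int Q
\end{equation}
for rational classes, hence for all.
In particular, \(2a\) is the mean scalar curvature.

Let \(\cH\) be the set of smooth \(K\)-invariant functions \(\varphi\) with \(\omega_{\varphi}=\omega+dd^c\varphi>0\).
Put
\[
\Psi_1(\beta)=\omega^{[n]}-(\omega+\beta)^{[n]},\qquad
\Psi_2(\beta)=2a(\omega+\beta)^{[n]}-\Ric(\omega)\wedge(\omega+\beta)^{[n-1]},
\]
and \(\bE_i(\varphi)=\int_0^1d\tau\int_X\varphi\,\Psi_i(\tau\,dd^c\varphi)\).
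Aubin's and Mabuchi's functionals are
\[
\bJ(\varphi)=\bE_1(\varphi),\qquad\quad
\bM(\varphi)=\int_X\log\frac{\omega_{\varphi}^n}{\omega^n}\;\omega_{\varphi}^{[n]}+\bE_2(\varphi).
\]
Let \(\Gamma\) be the identity component of the centralizer of \(K\) in \(\Aut(X)\).
It is \(\bbC^*\) if \(X\) is horospherical, and trivial otherwise.
We use the theorems of Chen and Cheng \cite{CC21} and of Berman, Darvas and Lu \cite{BDL20} in their standard equivariant form.

\begin{thm}
\label{thm_CC}
The class \(\Omega\) contains a cscK metric if and only if there are \(\delta,C>0\) such that \(\bM(\varphi)\geq\delta\inf_{\gamma\in\Gamma}\bJ(\gamma\cdot\varphi)-C\) for all \(\varphi\in\cH\).
\end{thm}

Both papers deal with arbitrary Kähler classes.
Invariant potentials suffice because the metrics along Chen's continuity path are unique, hence invariant.
For the converse, the principle of Darvas and Rubinstein \cite{DR17} is applied to invariant potentials, the invariant cscK metrics forming one \(\Gamma\)-orbit.
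See \cite{Li22,BJ25} for this formulation; it is written there for a class \(c_1(L)\), which plays no role in this step.

\subsection{The functionals on the segment}

Let \(k_{\pm}\) be the codimension of \(Z_{\pm}\), and \(\pi:\widetilde{X}\to X\) the blowup of \(Z_+\), with exceptional divisor \(E\).
The valuation of \(E\) takes the value \(-1\) on \(\sigma\), and a very ample line bundle has a \(B\)-eigensection which is not identically zero on \(Z_+\).
So, for \(t\) slightly less than \(s_+\), the class \(\Omega_t=\pi^*\Omega-(s_+-t)E\) is Kähler with segment \([s_-,t]\).
Apply \eqref{eq_RR} to it.
Differentiating the first identity gives \(E\cdot\Omega_t^{[n-1]}=P(t)\), and \(\pi^*c_1(X)=c_1(\widetilde{X})+(k_+-1)E\).
We obtain the polynomial identities
\begin{equation}
\label{eq_blowup}
\Omega_t^{[n]}=\int_{s_-}^tP,\qquad\quad
\pi^*c_1(X)\cdot\Omega_t^{[n-1]}=P(s_-)+k_+P(t)+2\int_{s_-}^tQ.
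\end{equation}

The orbit space \(X/K\) is a segment.
One end is \(Z_+\), and the other is either \(Z_-\) or a \(K\)-orbit \(Z_0\subset G/H\).
Choose a coordinate \(x\) on it, smooth in the interior, with range \([-\infty,+\infty]\) or \([0,+\infty]\) respectively, as follows.
Near \(Z_0\), it is the distance to \(Z_0\).
Near \(Z_{\pm}\), we take \(e^{\mp x}=\sum|f_i|^2\), where \((f_i)\) is an orthonormal basis, for invariant norms, of the sections vanishing on \(Z_{\pm}\) of a sufficiently ample line bundle.
Then \(dd^cx\) extends smoothly across \(E\), as a curvature form of \(\mathcal{O}(E)\).

Let \(\rho(y)\,dy\) be the image of \(\omega^{[n]}\) under \(x\).
Polar coordinates show that \(\rho\) is bounded near \(0\), and that near \(\pm\infty\), \(e^{k_{\pm}|y|}\rho(y)\) is a smooth positive function of \(e^{-|y|}\), up to \(e^{-|y|}=0\).
Write \(\rho(y)=e^{-k_{\pm}|y|-\Phi(y)}\) for \(\pm y>0\).
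Then \(\Phi\) is bounded below, and it is bounded except near \(Z_0\).

To \(\varphi\in\cH\) we attach a convex function \(u\) on \(I\), up to a constant, by
\begin{equation}
\label{eq_u}
\int_{\{x\leq u'(t)\}}\omega_{\varphi}^{[n]}=\int_{s_-}^tP.
\end{equation}
Since \(\rho\) decays exponentially, \(u'\) grows at most logarithmically at \(s_{\pm}\), so \(u\) is continuous.
Let \(c\) be the point where \(u'\) vanishes, which is \(s_-\) in the non-horospherical case.

\begin{lem}
\label{lem_functionals}
Up to terms bounded independently of \(\varphi\in\cH\),
\[
\bJ(\varphi)=\cJ(u)\qquad\text{and}\qquad \bM(\varphi)=\cL(u)+\int\big(\Phi(u')-\log u''\big)P.
\]
\end{lem}

\begin{proof}
Normalize \(u(c)=0\), view \(\varphi\) as a function of \(x\), and let \(t(y)\) be the inverse function of \(u'\).
Set \(\Psi_0(\beta)=(\omega+\beta)^{[n]}\), and expand \(\Psi_i(\beta)=\sum_j\Theta_{ij}\wedge\beta^j\) for \(i=0,1,2\).
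By Stokes' formula, the integral of \(\Psi_i(dd^c\varphi)\) over \(\{x\leq y\}\) is \(A_i(y,\varphi'(y))\), where
\[
A_i(y,p)=\int_{\{x\leq y\}}\Theta_{i0}+\sum_{j\geq1}p^j\int_{\{x=y\}}d^cx\wedge(dd^cx)^{j-1}\wedge\Theta_{ij}.
\]
The set \(\{x\geq y\}\) has volume \(O(e^{-y})\) in \(\widetilde{X}\).
By Stokes' formula again, the coefficient of \(p^j\) is therefore \(E^j\cdot\pi^*[\Theta_{ij}]+O(e^{-y})\).
By \eqref{eq_blowup} and \(\cL(1)=0\), the limits of \(A_0\), \(A_1\), \(A_2\) at \(p=t-s_+\) are
\[
B_0(t)=\int_{s_-}^tP,\qquad B_1(t)=\int_t^{s_+}P,\qquad B_2(t)=P(s_+)+2\int_t^{s_+}(Q-aP)-k_+P(t).
\]

We claim that, uniformly in \(\varphi\) and \(y>0\),
\begin{equation}
\label{eq_slope}
s_++\varphi'(y)=t(y)+O(e^{-y/n^2}).
\end{equation}
If \(\xi\) is a vector field of the \(K\)-action, its Hamiltonians for \(\omega\) and \(\omega_{\varphi}\) differ by \(\pm d^c\varphi(\xi)\).
They agree at the zeros of \(\xi\), where their extrema are attained, so \(d^c\varphi(\xi)\) is uniformly bounded.
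Moreover \(d\varphi(\xi)=0\), and the fields \(\xi\) span the tangent spaces of \(G/H\) over \(\bbC\).
Thus \(d\varphi\) is uniformly bounded on compact subsets of \(G/H\), which gives \eqref{eq_slope} for bounded \(y\).

Now let \(y\) be large.
For \(p=\tau\varphi'(y)\) with \(0\leq\tau\leq1\), the positivity of \(\omega_{\tau\varphi}\) gives
\[
0<A_0(y,p)<B_0(s_+),\qquad\quad \partial_pA_0(y,p)=\int_{\{x=y\}}d^cx\wedge\omega_{\tau\varphi}^{[n-1]}>0.
\]
The polynomial \(B_0\) is non-constant of degree at most \(n\).
So there is \(\kappa>0\) such that, at a small distance \(d\) outside \(I\), either \(B_0'\leq-\kappa d^n\), or \(B_0\) is at distance at least \(\kappa d^n\) from \([0,B_0(s_+)]\).
Hence \(s_++p\) cannot be at distance \(Ce^{-y/n}\) from \(I\), for a large fixed \(C\).
Letting \(\tau\) go from \(0\) to \(1\), we see that \(s_++\varphi'(y)\) is within \(Ce^{-y/n}\) of some \(t^*\in I\).
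Since \(A_0(y,\varphi'(y))=B_0(t(y))\), we get \(B_0(t^*)-B_0(t(y))=O(e^{-y/n})\).
The claim follows, because \(|t_1-t_2|^n=O(|B_0(t_1)-B_0(t_2)|)\) on \(I\).

For \(i=1,2\), the form \(\Psi_i(\tau\,dd^c\varphi)\) has integral zero and uniformly bounded total variation, since \(-C\omega\leq\Ric(\omega)\leq C\omega\).
Integrating by parts in \(y\) gives
\[
\bE_i(\varphi)=-\int dy\int_0^{\varphi'(y)}A_i(y,p)\,dp,
\]
with a uniformly bounded integrand \(A_i\).
By \eqref{eq_slope}, the range \(y>0\) contributes, up to \(O(1)\),
\[
\int_0^{\infty}dy\int_{t(y)}^{s_+}B_i=\int_c^{s_+}u'B_i=
\begin{cases}
\int_c^{s_+}uP & \text{if } i=1,\\[3pt]
\cL(u\mathbf{1}_{[c,s_+]})-k_+\int_c^{s_+}u'P & \text{if } i=2.
\end{cases}
\]
In the horospherical case, the range \(y<0\) is handled by exchanging \(Z_+\) and \(Z_-\).
This proves the formula for \(\bJ\).
Finally, differentiating \eqref{eq_u} shows that, on \(\{x=u'(t)\}\),
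\[
\log(\omega_{\varphi}^n/\omega^n)=\log P-\log u''+k_{\pm}|u'|+\Phi(u').
\]
Integrate this against \(P\,dt\) and add \(\bE_2(\varphi)\).
The terms in \(k_{\pm}\) cancel, and the formula for \(\bM\) follows.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm_YTD} for all classes]
Assume \eqref{star}.
Since \(u'(b)\int(t-b)P=0\), Taylor's formula at \(b\) gives \(\cN(u)=\int Fu''\), where \(F(s)\) is the integral of \(|t-s|P(t)\) over \([s,s_+]\) if \(s\geq b\), and over \([s_-,s]\) if \(s<b\).
The function \(F\) is piecewise polynomial and positive on \(]s_-,s_+[\).
From \(\log z\leq z\) we get
\[
P\log u''\leq\frac{\varepsilon_0}{2}Fu''+P\log\frac{2P}{\varepsilon_0F},
\]
and the last term is integrable.
Lemma~\ref{lem_functionals} and Proposition~\ref{prop_key} now give
\[
\bM(\varphi)\geq\frac{\varepsilon_0}{2}\,\cN(u)-C.
\]
In particular \(\bM\) is bounded below.
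It is then \(\Gamma\)-invariant, since \(\Gamma\) changes it by a homomorphism \(\Gamma\to\bbR\).
We may thus assume \(c=b\): this is automatic in the non-horospherical case, and in the horospherical case \(\Gamma\) permutes the level sets of \(x\) in \(G/H\) transitively.
Then \(\cN(u)=\cJ(u)=\bJ(\varphi)+O(1)\), and Theorem~\ref{thm_CC} provides a cscK metric.

Conversely, assume that \(\Omega\) contains a cscK metric, and let \(u_0\) correspond to \(\varphi=0\).
Let \(g=\pm t\) if \(X\) is horospherical.
Otherwise, let \(g\) be smooth, convex, zero near \(s_-\) and affine near \(s_+\).
For \(\lambda\geq0\), the function \(u_0+\lambda g\) prescribes an invariant volume form through \eqref{eq_u}.
Its density with respect to \(\omega^{[n]}\) is \(1\) near \(Z_0\) and \(\rho(x-\mathrm{const})/\rho(x)\) near \(Z_{\pm}\), so it is smooth and positive.
By Yau's theorem \cite{Yau78}, \(u_0+\lambda g\) comes from some \(\varphi_{\lambda}\in\cH\).
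Since \(g''\geq0\) and \(\Phi\) is bounded away from \(Z_0\), Lemma~\ref{lem_functionals} gives, as \(\lambda\to+\infty\),
\[
\bM(\varphi_{\lambda})\leq\lambda\cL(g)+O(1),\qquad\quad \bJ(\varphi_{\lambda})=\lambda\cJ(g)+O(1).
\]
In the horospherical case, Theorem~\ref{thm_CC} yields \(\cL(\pm t)\geq0\).
Otherwise it yields \(\cL(g)\geq\delta\cJ(g)\), and letting \(g\) tend uniformly to \(t-s_-\) gives \(\cL(t)>0\).
\end{proof}

\section{Examples}
\label{sec_examples}

\subsection{A horospherical example}

For \(\bbP^1\) with its \(\bbC^*\)-action and \(I=[-1,1]\), we have \(P=1\), \(Q=0\), \(b=0\) and \(\varepsilon_0=1\).
Proposition~\ref{prop_key} reads \(2\int g\leq g(-1)+2g(0)+g(1)\), which is the trapezoid inequality on each half of the segment.

\subsection{A non-horospherical example}

Let \(\SL_2\) act diagonally on \(\bbP^1\times\bbP^1\), with the class of bidegree \((p,r)\), where \(p\geq r>0\).
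Then \(I=[0,r]\), \(P(t)=p-r+2t\), \(Q=1\) and \(a=(p+r)/(pr)\).
We find \(\cL(t)=r^2(2p-r)/(3p)>0\) and \(\cN(t)=r^2(3p+r)/6\), so the best stability constant is
\[
\varepsilon_0=\frac{2(2p-r)}{p(3p+r)}.
\]

\end{document}
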